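\documentclass[reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\begin{document}
\title[The number of limit cycles on the torus is unbounded]{The number of limit cycles for trigonometric polynomial systems of fixed degree on the torus is unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the uniform bound asked for in Hilbert's 16th problem does not exist on the torus. For every $K$ there is a trigonometric polynomial vector field of degree $14$, without equilibria, that has at least $K$ hyperbolic limit cycles. The number of limit cycles is also unbounded for scalar equations $d\theta/dt=P(t,\theta)$ of a fixed degree, for regularized piecewise smooth systems on the torus with any prescribed regularization function, and for a finite-dimensional space of algebraic vector fields on every closed surface that contains a handle. The proof perturbs a periodic piecewise affine circle map at two points. A long periodic orbit passes these points at many different scales, and each scale contributes a sign change to the displacement function.

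\bigskip
\noindent\textbf{keywords.} Hilbert's 16th problem, limit cycles, flows on the torus, piecewise smooth systems, regularization, circle maps
\end{abstract}
\maketitle

\section{Introduction}
This paper is about systems
\begin{align}\label{eq:torus}
 \dot t=Q(t,\theta),\qquad \dot\theta=P(t,\theta),\qquad (t,\theta)\in\T^2=(\R/2\pi\Z)^2,
\end{align}
where $P$ and $Q$ are real trigonometric polynomials. The degree of \eqref{eq:torus} is the largest value of $|j|+|k|$ among the harmonics $e^{i(jt+k\theta)}$ that occur. These systems are the polynomial vector fields of the torus $\mathbb S^1\times\mathbb S^1\subset\R^4$, and those of degree at most $n$ form a finite-dimensional linear space. For $Q\equiv1$ one obtains the periodically forced phase equation
\begin{align}\label{eq:scalar}
 \frac{d\theta}{dt}=P(t,\theta).
\end{align}
We also consider regularizations, in the sense of Sotomayor and Teixeira \cite{ST}, of piecewise smooth (PWS) systems:
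\begin{align}\label{eq:reg}
 Z=\phi(h/\epsilon)\,Z_++\bigl(1-\phi(h/\epsilon)\bigr)Z_-,\qquad 0<\epsilon\ll1.
\end{align}
Here $h=0$ is the switching curve. The regularization function $\phi$ is smooth and increasing, with limits $0$ at $-\infty$ and $1$ at $+\infty$.

In the plane, the second part of Hilbert's 16th problem asks for a bound $H(n)$ on the number of limit cycles of a polynomial vector field of degree $n$; see \cite{Il}. The lower bound of order $n^2\log n$ due to Christopher and Lloyd \cite{CL} was recently improved in \cite{QS,LQS}, and Lundberg \cite{Lu} has reached the order $n^4$. In the other direction, the preprint \cite{O} announces that $H(n)$ is finite for every $n$, and \cite{HA} deduces from it a uniform bound for generic smooth families on the sphere.

The same question has been studied for planar PWS systems. Piecewise linear systems with a straight switching line have at most eight crossing limit cycles by \cite{CFN}, and at most three by the recent preprint \cite{XY}. Regularization changes the picture. Huzak and Kristiansen \cite{HK} found quadratic and linear fields $Z_\pm$ for which \eqref{eq:reg} has arbitrarily many limit cycles; see also \cite{HP,HKPS}. Their construction needs a new function $\phi$ for each number of cycles. They attribute the unboundedness to the fact that these functions do not come from an o-minimal class.

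Less is known on the torus. For circle diffeomorphisms of the form $\theta\mapsto\theta+p(\theta)$, with $p$ a trigonometric polynomial, Yakobson \cite{Y} bounded the number of periodic orbits in terms of the degree of $p$, answering a question of Arnold \cite{A}. The return maps of \eqref{eq:torus} do not have this form. Canard cycles of slow-fast systems on the torus were discovered by Guckenheimer and Ilyashenko \cite{GI}, and Schurov and Solodovnikov \cite{SS} obtained any prescribed number of them. As in \cite{HK}, and as in the result of Lins Neto \cite{LN} on Abel equations, the systems are there chosen from an infinite-dimensional class.

\subsection{Main results}
We allow only finitely many parameters and ask:

\smallskip
\textit{Is the number of limit cycles of \eqref{eq:torus} bounded in terms of the degree?}
\smallskip

The answer is no.

\begin{theorem}\label{thm:main}
For every $K\in\mathbb N$ there are a number $\eta>0$ and a trigonometric polynomial $P$, of degree at most $7$ in $t$ and at most $2$ in $\theta$, such that the system
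\begin{align}\label{eq:main}
 \dot t=1+\eta-\cos 14t,\qquad \dot\theta=P(t,\theta)
\end{align}
has at least $K$ hyperbolic limit cycles on $\T^2$.
\end{theorem}

System \eqref{eq:main} has degree $14$ and no equilibria. Its return map is an analytic circle diffeomorphism, so each single system has finitely many limit cycles. What fails is uniformity. The degree $2$ in $\theta$ cannot be lowered: for degree $1$ the return map is a M\"obius map, and there are at most two limit cycles.

At the price of a higher degree, the $t$-component can be made constant.

\begin{theorem}\label{thm:scalar}
For every $K\in\mathbb N$ there is a trigonometric polynomial $P$, of degree at most $283$ in $t$ and at most $4$ in $\theta$, such that \eqref{eq:scalar} has at least $K$ hyperbolic limit cycles on $\T^2$.
\end{theorem}

We have not tried to optimize the numbers $14$ and $283$. The next result shows that, on the torus, the unboundedness found in \cite{HK} occurs whichever regularization is used.

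\begin{theorem}\label{thm:reg}
For every $K\in\mathbb N$ there are $c\in\,]0,1[$ and a trigonometric polynomial $P$, of degree at most $7$ in $t$ and at most $2$ in $\theta$, such that the PWS system defined by
\[
 Z_+=(1,P(t,\theta)),\qquad Z_-=(1,0),\qquad h=\cos14t-c
\]
has at least $K$ hyperbolic crossing limit cycles. For every regularization function $\phi$, system \eqref{eq:reg} then has at least $K$ hyperbolic limit cycles for all sufficiently small $\epsilon>0$.
\end{theorem}

Finally, the phenomenon occurs on all surfaces that contain a handle.

\begin{theorem}\label{thm:surf}
Let $\mathcal S$ be a closed connected surface other than the sphere, the projective plane and the Klein bottle. Then $\mathcal S$ has a nonsingular real algebraic model carrying a finite-dimensional linear space of regular (algebraic) vector fields in which the number of hyperbolic limit cycles is unbounded.
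\end{theorem}

The family \eqref{eq:main} is semialgebraic. Hence o-minimality of a family of vector fields on a compact surface does not bound the number of limit cycles, and any proof that $H(n)<\infty$ must use the topology of the plane. Our results say nothing about $H(n)$ itself, and they do not depend on any of the preprints cited above. We know of no earlier finite-dimensional linear space of analytic vector fields on a closed surface with an unbounded number of limit cycles.

The mechanism is as follows. A closed orbit in the plane meets a transversal segment at most once. On the torus it can meet the segment many times, and so it can pass close to one singular point of the return map at many different scales. We arrange this for two points $c_+$ and $c_-$, where the return map is a power map with exponent slightly above and slightly below $1$, respectively. The scales of the close passages are determined by the digits of two integers in a Fibonacci numeration system, and we choose these digits so that the two points dominate in turn. Our $K$ cycles close up after at most $3^{K+1}$ turns in $t$.

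Several ingredients are classical. The unperturbed map is a piecewise linear circle homeomorphism with two slopes, as studied by Herman \cite{He}, and it is a periodic version of a contracted rotation \cite{LaN}. Lemma \ref{lem:greedy} is a form of Ostrowski's numeration \cite{Os}. Compositions of power maps and translations are the standard model for return maps near polycycles; see \cite{Pa}. The idea of concentrating a perturbation where the flow is slow appears in \cite{GPT,DMT,Lu}.

\subsection{Overview}
Section \ref{sec:model} introduces the piecewise affine model and its combinatorics. In Section \ref{sec:disp} we perturb the model and find the sign changes of the displacement function (Theorem \ref{thm:osc}). Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:scalar} in Section \ref{sec:scalar}, and Theorems \ref{thm:reg} and \ref{thm:surf} in Section \ref{sec:rest}. These proofs use two approximation results, which are placed in Appendices \ref{app:power} and \ref{app:pulse}. Section \ref{sec:ex} works out a small example.

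\section{The piecewise affine model}\label{sec:model}
We identify the circle $\R/2\pi\Z$ with $\R\cup\{\infty\}$ by $x=\tan(\theta/2)$. Since $\dot\theta=2\dot x/(1+x^2)$, the trigonometric polynomial vector fields of degree at most $d$ on the circle are exactly the fields
\begin{align}\label{eq:chart}
 \dot x=\frac{p(x)}{(1+x^2)^{d-1}},\qquad p\in\R[x],\quad \deg p\le 2d.
\end{align}
All homeomorphisms of the circle, including M\"obius maps, are understood to preserve orientation. An increasing homeomorphism of $\R$ is extended by $\infty\mapsto\infty$. The exponential map of $PSL_2(\R)$ is onto, so every M\"obius map is the time-one map of a field \eqref{eq:chart} with $d=1$.

\subsection{Oscillating circle maps}
We call a circle homeomorphism $f$ \emph{$K$-oscillating} if there are a lift $\tilde f$, integers $q\ge1$ and $p$, and points $\theta_0<\dots<\theta_K<\theta_0+2\pi$ such that:
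\begin{enumerate}
\item[(O1)] The numbers $\tilde f^q(\theta_i)-\theta_i-2\pi p$, $i=0,\dots,K$, are nonzero and alternate in sign.
\item[(O2)] The arc $J=[\theta_0,\theta_K]$ is disjoint from $f^k(J)$ for $0<k<q$.
\end{enumerate}
This property is invariant under conjugation, and it is open in the uniform topology. By the \emph{monodromy} of a $2\pi$-periodic equation on the circle we mean its flow map over one period.

\begin{lemma}\label{lem:hyp}
Let $w\ge0$ be a $2\pi$-periodic, bounded, piecewise continuous function with positive mean, and let $P$ be a trigonometric polynomial. Suppose that the monodromy of $d\theta/dt=w(t)P(t,\theta)$ is $K$-oscillating. Then, for almost every sufficiently small $\gamma\in\R$, the equation
\[
 \frac{d\theta}{dt}=w(t)\bigl(P(t,\theta)+\gamma\bigr)
\]
has $K$ distinct hyperbolic closed orbits on $\T^2$. They pass through $J$ and close up after $q$ periods.
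\end{lemma}
\begin{proof}
Let $f_\gamma$ be the monodromy, and put $D(\theta,\gamma)=\tilde f_\gamma^q(\theta)-\theta-2\pi p$. This function is smooth, and $\partial_\gamma D>0$ by variation of constants. So $0$ is a regular value of $D$. By Sard's theorem it is a regular value of $D(\cdot,\gamma)$ for almost every $\gamma$. For small $\gamma$, conditions (O1) and (O2) persist. By (O1), $D(\cdot,\gamma)$ has a zero in each interval $]\theta_{i-1},\theta_i[$, and this zero is simple. By (O2), the $K$ zeros lie on different orbits.
\end{proof}

\subsection{Tiles}
Define
\[
 F_0=0,\qquad F_1=1,\qquad F_{n+1}=3F_n-F_{n-1}.
\]
This is the sequence $0,1,3,8,21,\dots$ of every second Fibonacci number. Fix $N\ge2$ and put
\begin{align}\label{eq:par}
 q=F_{N+1},\qquad \lambda=e^{-7q}.
\end{align}
Consider the lattice
\[
 \mathcal L=\{(d,e)\in\Z^2:\ e\equiv dF_N \pmod q\}
\]
and the vectors $\mathbf v_j=(F_j,F_{N+1-j})$, $0\le j\le N+1$. The vectors $\mathbf v_0=(0,q)$ and $\mathbf v_1=(1,F_N)$ form a basis of $\mathcal L$, and $\mathbf v_{j+1}=3\mathbf v_j-\mathbf v_{j-1}$. Hence any two consecutive $\mathbf v_j$ form a basis of $\mathcal L$. In particular $\mathbf v_N=(F_N,1)\in\mathcal L$, that is,
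\begin{align}\label{eq:square}
 F_N^2\equiv1\pmod q.
\end{align}

We place $q$ half-open intervals
\[
 I_k=[a_k,a_k+\lambda^k[,\qquad k=0,\dots,q-1,
\]
called \emph{tiles}, side by side on the real line without gaps. The tile in position $r\in\{1,\dots,q\}$, counted from the left, is the one with index
\begin{align}\label{eq:index}
 k\equiv-rF_N\pmod q.
\end{align}
The rightmost tile is therefore $I_0$, and we normalize $I_0=[0,1[$. All tiles lie in $[-1,1]$. We write $I_q=I_0$, and we let $T$ be the map that sends each $I_k$ onto $I_{k+1}$ by an increasing affine map. Then $T^q$ is the identity, and
\[
 T^k(u)=a_k+\lambda^ku\qquad\text{for } u\in I_0,\quad 0\le k<q.
\]

The number of affine pieces of $T$ does not depend on $N$. Let $A$ be the union of the tiles in positions $1,\dots,F_N-1$, let $C$ be the tile in position $F_N$, and let $B$ be the union of the remaining tiles.

\begin{lemma}\label{lem:pieces}
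The map $T$ is affine on each of the intervals $A$, $C$ and $B$, with slopes $\lambda$, $\lambda^{1-q}$ and $\lambda$. It is continuous on $A\cup C$. From left to right, the images are $T(B)$, $T(A)$ and $T(C)=I_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:square} and \eqref{eq:index}, $C=I_{q-1}$, and $T$ sends position $r$ to position $r-F_N$ modulo $q$. Thus positions $1,\dots,F_N$ go in order to $q-F_N+1,\dots,q$, and positions $F_N+1,\dots,q$ go in order to $1,\dots,q-F_N$. The slope is $\lambda$ on every tile other than $I_{q-1}$.
\end{proof}

\subsection{Records}
Start at a tile $I_m$ and move to the right. A tile is a \emph{record} if its index is smaller than all indices met before. We count $I_m$ itself as a record. The records have indices
\[
 m=k_0>k_1>\dots>k_j=0,
\]
and we call the numbers $e_i=k_{i-1}-k_i$, $1\le i\le j$, the \emph{drops} of $m$. They are given by the greedy algorithm.

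\begin{lemma}\label{lem:greedy}
Let $F_n\le k<F_{n+1}$ with $1\le n\le N$. Then the first tile to the right of $I_k$ with index smaller than $k$ is $I_{k-F_n}$.
\end{lemma}
\begin{proof}
Such a tile exists, because $I_0$ is the rightmost tile. For $0<d<q$ let $e(d)\in\{1,\dots,q-1\}$ be the residue of $dF_N$. Moving $d$ positions to the right replaces $k$ by $k-e(d)$ modulo $q$. The new index is smaller than $k$ if and only if $e(d)\le k$. Put $j=N+1-n$. Then $e(F_j)=F_n\le k$, so it suffices to show that $e(d)\ge F_{n+1}$ for $0<d<F_j$.

The cones spanned by consecutive vectors $\mathbf v_i,\mathbf v_{i+1}$ cover the closed first quadrant. Each such pair is a basis of $\mathcal L$, so $(d,e(d))$ is a nonzero combination of one pair with nonnegative integer coefficients. Hence $d\ge F_i$ and $e(d)\ge F_{N+1-i}$ for some $i$. If $d<F_j$, then $i\le j-1$, and so $e(d)\ge F_{N+2-j}=F_{n+1}$.
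\end{proof}

Let $S_n=2F_n+2F_{n-2}+\cdots$, where the sum runs over positive subscripts, so that $S_0=0$. Define
\begin{align}\label{eq:mpm}
 m_+=F_N+S_{N-2},\qquad m_-=S_{N-1}.
\end{align}

\begin{lemma}\label{lem:drops}
We have $0<m_\pm<q$. The drops of $m_+$ are $F_N$, taken once, and $F_{N-2},F_{N-4},\dots$, each taken twice. The drops of $m_-$ are $F_{N-1},F_{N-3},\dots$, each taken twice.
\end{lemma}
\begin{proof}
We claim that $S_n<F_{n+1}$. This holds for $n=0,1$. For $n\ge2$, induction gives
\[
 S_n=2F_n+S_{n-2}<2F_n+F_{n-1}\le F_{n+1},
\]
where the last inequality holds because $F_n-2F_{n-1}=F_{n-1}-F_{n-2}\ge0$. For $n\ge1$, both $S_n$ and $S_n-F_n$ therefore lie in $[F_n,F_{n+1}[$. Also $F_N\le m_+<F_N+F_{N-1}<F_{N+1}$. Now apply Lemma \ref{lem:greedy} repeatedly.
\end{proof}

\section{The displacement function and oscillating maps}\label{sec:disp}
For $\alpha,\kappa>0$ put
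\[
 \Gamma_{\alpha,\kappa}(x)=\begin{cases}\kappa x^\alpha&\text{for } x\ge0,\\ -|x|^\alpha&\text{for } x\le0.\end{cases}
\]
We call $\Gamma_{\alpha,1}$ a \emph{power map} and $\Gamma_{1,\kappa}$ a \emph{corner}, and we write $\Pi_{c,\alpha}(x)=c+\Gamma_{\alpha,1}(x-c)$. The following result is the core of the paper. The number of factors in \eqref{eq:G} does not depend on $K$.

\begin{theorem}\label{thm:osc}
For every $K\in\mathbb N$ there is a circle homeomorphism
\begin{align}\label{eq:G}
 G=G_2\circ\mu\circ G_1\circ\Pi_{c_-,1-\nu}\circ\Pi_{c_+,1+\nu},\qquad \mu(x)=\frac{x}{1-\beta x},
\end{align}
with the following properties.
\begin{itemize}
\item[(i)] $c_\pm,\beta\in\R$ and $0<\nu<1$. The maps $G_1$ and $G_2$ are increasing piecewise linear homeomorphisms of $\R$, with at most three and two break points, respectively.
\item[(ii)] There are a compact set $\Omega\subset\R$ with $G(\Omega)\subset\R$ and a number $\delta>0$ such that every circle homeomorphism $f$ with $|f-G|<\delta$ on $\Omega$ is $K$-oscillating. One may take $q=F_{K+2}$, and the arcs $f^k(J)$, $0\le k<q$, lie in the interval $-1\le x\le1$.
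\end{itemize}
\end{theorem}

We use the model of Section \ref{sec:model} with $N=K+1$. The proof has three parts. We compute the first variation of the displacement, we determine its sign at $N$ test points, and we replace $T$ by a circle homeomorphism.

\subsection{The first variation}
Let $c_\pm=a_{m_\pm}$ be the left endpoints of the tiles $I_{m_\pm}$, and put
\[
 g_\nu=\Pi_{c_-,1-\nu}\circ\Pi_{c_+,1+\nu},\qquad \psi(y)=y\log|y|,\quad \psi(0)=0.
\]
For $x\ne c_\pm$, the map $g_\nu$ is smooth in $(x,\nu)$ near $\nu=0$, and
\[
 g_\nu(x)=x+\nu\bigl(\psi(x-c_+)-\psi(x-c_-)\bigr)+\mathcal O(\nu^2).
\]
Let $L$ be an affine function, to be chosen below. Define $T_\nu=T$ on $A\cup B$ and $T_\nu=T-\nu\,L\circ T$ on $C$, and put $f_\nu=T_\nu\circ g_\nu$.

Fix $0<u<1$. For small $\nu$, the points $f_\nu^k(u)$, $0\le k\le q$, lie in the interiors of the tiles $I_k$. The map $T^{q-k}:I_k\to I_0$ has slope $\lambda^{-k}$. The chain rule therefore gives
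\begin{align}\label{eq:var}
 f_\nu^q(u)-u=\nu\bigl(M_+(u)-M_-(u)-L(u)\bigr)+\mathcal O(\nu^2),
\end{align}
where
\[
 M_\pm(u)=\sum_{k=0}^{q-1}\lambda^{-k}\psi\bigl(\lambda^k(u+d_k^\pm)\bigr),\qquad d_k^\pm=\frac{a_k-c_\pm}{\lambda^k}.
\]
The number $d_k^\pm$ is the offset of $I_k$ from $c_\pm$, measured in units of the length of $I_k$.

\begin{lemma}\label{lem:offset}
Fix a sign $\pm$, and consider the records and drops of $m_\pm$. Then $d^\pm_{k_0}=0$, and
\[
 \lambda^{e_i}\le d^\pm_{k_i}<2\lambda^{e_i}<1\qquad\text{for } i\ge1.
\]
If $I_k$ is not a record, then $|d_k^\pm|\ge1$.
\end{lemma}
\begin{proof}
If $I_k$ lies to the left of $c_\pm$, then $a_k+\lambda^k\le c_\pm$, and so $d_k^\pm\le-1$. Otherwise $d_k^\pm=\sum_j\lambda^{j-k}$, where $j$ runs over the indices of the tiles between $c_\pm$ and $a_k$. If $I_k$ is not a record, one of these indices is smaller than $k$, and $d_k^\pm>1$. If $k=k_i$ with $i\ge1$, the indices are distinct and the smallest one is $k_{i-1}$. Hence $\lambda^{e_i}\le d_k^\pm<\lambda^{e_i}/(1-\lambda)$.
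\end{proof}

The function $\psi$ is invariant under scaling, up to linear terms:
\[
 \lambda^{-k}\psi(\lambda^ky)=\psi(y)+yk\log\lambda.
\]
Put
\[
 E(u,d)=\begin{cases}\psi(u+d)-\psi(d)&\text{for } 0\le d<1,\\ \psi(u+d)-\psi(d)-u\psi'(d)&\text{for } |d|\ge1.\end{cases}
\]
Then $M_\pm(u)$ differs from $\sum_kE(u,d_k^\pm)$ by an affine function of $u$. We choose $L$ so that the coefficient of $\nu$ in \eqref{eq:var} equals
\begin{align}\label{eq:M}
 M(u):=\sum_{k=0}^{q-1}E(u,d_k^+)-\sum_{k=0}^{q-1}E(u,d_k^-).
\end{align}

\subsection{Sign changes}
Define the test points and signs
\[
 u_n=\lambda^{F_n},\qquad \sigma_n=(-1)^{N-n},\qquad n=1,\dots,N.
\]

\begin{proposition}\label{prop:sign}
We have $\sigma_nM(u_n)<0$ for $n=1,\dots,N$.
\end{proposition}
\begin{proof}
Let $u=\lambda^s$ with $s\ge1$, so that $u<1/2$. We estimate the terms of \eqref{eq:M}.

Suppose that $|d|\ge1$. Then $|\psi''(y)|=1/|y|\le2$ on $[d,d+u]$, and hence $|E(u,d)|\le u^2\le u$.

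Suppose that $0\le d<1$. Then $E(u,d)/u$ is the mean of $1+\log(d+y)$ over $0<y<u$. This mean is at least $\log d$, and it is at least the mean of $1+\log y$, which is $\log u$. It is at most $1+\log(d+u)$. Therefore
\[
 0\le\frac{E(u,d)}u-\log\max\{u,d\}\le1+\log2.
\]
By Lemma \ref{lem:offset}, a record $k_i$ with $i\ge1$ consequently satisfies
\[
 0\le\frac{E(u,d_{k_i}^\pm)}u-\min\{s,e_i\}\log\lambda\le1+2\log2<3.
\]
The two initial records both have $d=0$, and their contributions to \eqref{eq:M} cancel. Summing all terms and using Lemma \ref{lem:drops}, we obtain
\begin{align}\label{eq:trop}
 \left|\frac{M(\lambda^s)}{\lambda^s}-\Delta(s)\log\lambda\right|\le6q,\qquad
 \Delta(s)=\min\{s,F_N\}+2\sum_{i=1}^{N-1}\sigma_i\min\{s,F_i\}.
\end{align}

The function $\Delta$ is piecewise linear with $\Delta(0)=0$. Its slope on $]F_{n-1},F_n[$ is $1+2\sum_{i=n}^{N-1}\sigma_i=\sigma_n$. Hence
\[
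 \Delta(F_n)=\sum_{i=1}^n\sigma_i\,(F_i-F_{i-1}).
\]
The increments $F_i-F_{i-1}$ are strictly increasing positive integers, and the signs $\sigma_i$ alternate. It follows that $\sigma_n\Delta(F_n)\ge1$. Since $\log\lambda=-7q$, estimate \eqref{eq:trop} gives $\sigma_nM(u_n)/u_n\le-7q+6q<0$.
\end{proof}

\subsection{Conclusions}
Consider the following conditions on a map $f$:
\begin{enumerate}
\item[(C1)] For $0\le k\le q$ and $1\le n\le N$, the point $f^k(u_n)$ lies in the interior of $I_k$, and $f^k(u_N)<f^k(u_1)$.
\item[(C2)] $\sigma_n\bigl(f^q(u_n)-u_n\bigr)<0$ for $1\le n\le N$.
\end{enumerate}
These are finitely many strict inequalities. By \eqref{eq:var} and Proposition \ref{prop:sign}, they hold for $f=f_\nu$ when $\nu>0$ is small.

If $f$ is a circle homeomorphism, then (C1) and (C2) imply that $f$ is $K$-oscillating. Indeed, let $J=[u_N,u_1]$. As $f$ preserves orientation, (C1) shows that $f^k(J)$ is the real interval $[f^k(u_N),f^k(u_1)]\subset I_k$ for $0\le k\le q$. This gives (O2). Since $J$ and $f^q(J)$ both lie in $I_0$, condition (C2) gives (O1) at the $N=K+1$ test points.

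It remains to replace $T_\nu$ by $G_2\circ\mu\circ G_1$. Choose compact intervals $A'$, $C'$ and $B'$ inside the interiors of $A$, $C$ and $B$, such that the interior of their union contains all the points $T^k(u_n)$. Choose $x_-<x_+$ strictly between $T(B')$ and $T(A')$; this is possible by Lemma \ref{lem:pieces}. Fix $\nu>0$ so small that the following hold:
\begin{itemize}
\item $f_\nu$ satisfies (C1) and (C2), and all points $g_\nu(f_\nu^k(u_n))$, $0\le k<q$, lie in the interior of $A'\cup C'\cup B'$.
\item The affine maps $T_\nu|_A$ and $T_\nu|_C$ are increasing, and their extensions to $\R$ agree at a point between $A'$ and $C'$.
\end{itemize}
The second condition can be met because, for $\nu=0$, the two maps have different slopes and agree at the common endpoint of $A$ and $C$.

Let $H>0$ be large. Let $G_1$ be an increasing piecewise linear homeomorphism that equals $T_\nu$ on $A'\cup C'$ and $T_\nu+H$ on $B'$. One break point between $A'$ and $C'$ suffices, together with two that join $C'$ to $B'$. Take $\beta=2/H$. Then
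\[
 \mu(x)=x+\mathcal O(H^{-1}),\qquad \mu(H+x)=-H+\frac{Hx}{H+2x}=-H+x+\mathcal O(H^{-1}),
\]
uniformly for bounded $x$. Finally, let $G_2(x)=x$ for $x\ge x_+$, let $G_2(x)=x+H$ for $x\le x_--H$, and let $G_2$ be affine in between. Then
\[
 G_2\circ\mu\circ G_1\to T_\nu\qquad\text{uniformly on } A'\cup C'\cup B'\text{ as } H\to\infty.
\]
For large $H$, the map $G$ in \eqref{eq:G} therefore satisfies (C1) and (C2). Let $\Omega$ be a small compact neighborhood of the finite set $\{G^k(u_n):0\le k<q,\ 1\le n\le N\}$. If $\delta$ is small, then (C1) and (C2) hold for every $f$ with $|f-G|<\delta$ on $\Omega$. This proves Theorem \ref{thm:osc}.

\begin{remark}\label{rem:factor}
An increasing piecewise linear homeomorphism of $\R$ with at most $r$ break points is a composition of $r$ corners and increasing affine maps, as one sees by removing one break point at a time. Thus $G$ is a composition of two power maps, five corners, the map $\mu$, and nine increasing affine maps that separate and enclose these eight factors.
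\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We first replace $G$ by a composition of flows.

\begin{proposition}\label{prop:word}
For every $K\in\mathbb N$ there are trigonometric polynomial vector fields $v_1,\dots,v_{14}$ on the circle, of degree at most $2$, such that
\[
 f=\exp(v_{14})\circ\dots\circ\exp(v_1)
\]
is $K$-oscillating with $q=F_{K+2}$. Here $\exp(v)$ is the time-one map of $v$. The arcs $f^k(J)$, $0\le k<q$, lie in $|\theta|<\pi/4$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:power}(a) to the seven power maps and corners in Remark \ref{rem:factor}, and merge adjacent M\"obius maps. This shows that $G$ is the uniform limit, as $\tau\to\infty$, of maps
\[
 W=\mu_7\circ\Phi_7\circ\mu_6\circ\dots\circ\mu_1\circ\Phi_1\circ\mu_0.
\]
Each $\Phi_i$ is the time-one map of a field of degree at most $2$, and each $\mu_i$ is a M\"obius map. The first factor of $G$ is $\Pi_{c_+,1+\nu}$, so $\mu_0(x)=e^{-\tau}(x-c_+)$.

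For large $\tau$, Theorem \ref{thm:osc} applies to $W$, and $\mu_0$ maps $[-1,1]$ into the arc $|\theta|<\pi/4$. The conjugate
\[
 f=\mu_0\circ W\circ\mu_0^{-1}=(\mu_0\circ\mu_7)\circ\Phi_7\circ\dots\circ\mu_1\circ\Phi_1
\]
has $14$ factors. Each of them is the time-one map of a field of degree at most $2$.
\end{proof}

Put $t_j=j\pi/7$ and $U_j=[t_j-\pi/14,\,t_j+\pi/14]$ for $j=1,\dots,14$. By trigonometric interpolation there is a trigonometric polynomial $P_0(t,\theta)$, of degree at most $7$ in $t$ and at most $2$ in $\theta$, with $P_0(t_j,\cdot)=v_j$ for all $j$.

Let $w_n\ge0$ be a sequence of bounded, piecewise continuous, $2\pi$-periodic functions such that
\begin{align}\label{eq:conc}
 \int_{U_j}w_n\,dt=1,\qquad \int_{U_j}w_n(t)\,|t-t_j|\,dt\to0\qquad\text{for all } j.
\end{align}
On $U_j$ we have $w_nP_0=w_nv_j+\mathcal O(w_n|t-t_j|)$. By Lemma \ref{lem:pulse}(a), the monodromy of
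\begin{align}\label{eq:pulsed}
 \frac{d\theta}{dt}=w_n(t)P_0(t,\theta),
\end{align}
based at $t=\pi/14$, converges uniformly to $f$. It is therefore $K$-oscillating for large $n$.

Now take
\[
 w(t)=\frac{c_\eta}{1+\eta-\cos14t},
\]
where $c_\eta>0$ normalizes the integral over $U_j$ to $1$. As $\eta\to0$ we have $c_\eta\to0$, so $w\to0$ uniformly away from the points $t_j$, and \eqref{eq:conc} holds. Fix $\eta$ small, and choose $\gamma$ by Lemma \ref{lem:hyp}. The orbits of \eqref{eq:main} with $P=c_\eta(P_0+\gamma)$ are the solution curves of $d\theta/dt=w(P_0+\gamma)$. Hence \eqref{eq:main} has $K$ hyperbolic limit cycles. They close up after $F_{K+2}\le3^{K+1}$ turns in $t$. This proves Theorem \ref{thm:main}.

\begin{remark}\label{rem:avoid}
For small $\eta$ and $\gamma$, these $K$ cycles cross $t=\pi/14$ only in $|\theta|<\pi/4$. The integral of $w$ over $|t-\pi/14|\le\pi/28$ tends to $0$ with $\eta$. We may therefore assume that the cycles avoid the rectangle
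\[
 \mathcal R=\{|t-\pi/14|<\pi/28,\ |\theta-\pi|<\pi/2\},
\]
which does not depend on $K$.
\end{remark}

\section{Proof of Theorem \ref{thm:scalar}}\label{sec:scalar}
A trigonometric polynomial of fixed degree cannot be concentrated near the times $t_j$. We will produce the concentration by a time-dependent affine change of the coordinate $x$.

\subsection{Elementary maps}
We use three types of maps:
\begin{enumerate}
\item[(E1)] The time-one map of a polynomial field $\xi V(\xi)$ on $\R$, with $\deg V\le5$. It is applied only to points whose orbits exist in $\R$ up to time one. Positive scalings are of this type.
\item[(E2)] A translation.
\item[(E3)] The map $\mu$ in \eqref{eq:G}, which is the time-one map of $\beta\xi^2$ on the circle. It is applied only to real points with real image.
\end{enumerate}
By Proposition \ref{prop:power}(b), each power map or corner is a locally uniform limit on $\R$ of compositions of four maps of type (E1). An increasing affine map is a scaling followed by a translation. Put
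\[
 \ell=7\cdot4+9+1=38.
\]
By Remark \ref{rem:factor}, after inserting trivial translations, there is a composition
\[
 \Theta=\Theta_{2\ell-1}\circ\dots\circ\Theta_0
\]
that is defined on $\Omega$ and satisfies $|\Theta-G|<\delta/2$ there. For odd $j$, the map $\Theta_j$ is a translation by some number $b_j$. For exactly one even index $j_*$ it is of type (E3). For the other even $j$ it is of type (E1), with a polynomial $V_j$.

\subsection{The equation}
Put
\[
 t_j=\frac{j\pi}\ell,\qquad U_j=\Bigl[t_j-\frac\pi{2\ell},\,t_j+\frac\pi{2\ell}\Bigr],\qquad s(t)=\sin\ell t,\qquad \rho(t)=1-\cos\ell t,
\]
for $0\le j<2\ell$. Thus $s(t_j)=0$ for all $j$, and $\rho(t_j)$ equals $0$ for even $j$ and $2$ for odd $j$. For a large parameter $\Lambda$, define the weights
\[
 \omega_1=\frac\Lambda{(1+\Lambda^2s^2)^3},\qquad \omega_2=\sqrt\Lambda\,e^{\Lambda(\rho-2)},\qquad \omega_3=\sqrt\Lambda\,e^{-\Lambda\rho}.
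\]
As $\Lambda\to\infty$, on $U_j$ these weights behave as follows:
\begin{itemize}
\item For every $j$, $\omega_1$ concentrates at $t_j$ with limiting mass $c_1=\ell^{-1}\int_\R(1+\tau^2)^{-3}d\tau$.
\item For odd $j$, $\omega_2$ concentrates at $t_j$ with limiting mass $c_2=\sqrt{2\pi}/\ell$, and $\omega_3\to0$ uniformly.
\item For even $j$, $\omega_3$ concentrates at $t_j$ with limiting mass $c_2$, and $\omega_2\to0$ uniformly.
\end{itemize}

Choose trigonometric polynomials $a(t)$ and $b(t)$, of degree at most $\ell$, with
\[
 a(t_j)=b_j/c_2\ \text{ for odd } j,\qquad b(t_{j_*})=\beta/c_2,\qquad b(t_j)=0\ \text{ for } j\ne j_*.
\]
Choose also a polynomial $V(t,y)$, of degree at most $5$ in $y$, such that $V(t_j,\cdot)=V_j/c_1$ when $\Theta_j$ is of type (E1), and $V(t_j,\cdot)=0$ otherwise. We take its coefficients to be $(1-\cos(t-t_{j_*}))^{17}$ times trigonometric polynomials of degree at most $\ell$. This is possible because the first factor vanishes at no other node. The choices of $a$, $b$ and $V$ do not depend on $\Lambda$.

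Consider the equation
\begin{align}\label{eq:xi}
 \frac{d\xi}{dt}=\omega_2(t)\,a(t)+\omega_3(t)\,b(t)\,\xi^2+\xi\,\mathcal N(t,\xi),\qquad \mathcal N=\frac{\Lambda V(t,y)}{(1+z^2)^3},
\end{align}
where
\[
 y=e^{-\Lambda\rho(t)}\xi,\qquad z=\frac y\Lambda+\Lambda s(t).
\]
The change $\xi\mapsto z$ is increasing, affine and $2\pi$-periodic in $t$. It transforms \eqref{eq:xi} into
\begin{align}\label{eq:z}
 \frac{dz}{dt}=\Lambda s'-\rho'y+\Lambda^{-1/2}\bigl(e^{-2\Lambda}a+by^2\bigr)+\frac{yV(t,y)}{(1+z^2)^3},\qquad y=\Lambda z-\Lambda^2s(t).
\end{align}
The right-hand side has the form \eqref{eq:chart} with $d=4$. Its coefficients are trigonometric polynomials in $t$ of degree at most $(\ell+17)+6\ell=283$. With $z=\tan(\theta/2)$, equation \eqref{eq:z} is therefore of the form \eqref{eq:scalar}, with the degrees stated in Theorem \ref{thm:scalar}. In particular, \eqref{eq:xi} is a smooth equation on the whole circle.

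\subsection{The monodromy}
We claim that the monodromy of \eqref{eq:xi}, based at the left endpoint of $U_0$, converges to $\Theta$ uniformly on $\Omega$. It suffices to show that passage through $U_j$ converges to $\Theta_j$, locally uniformly on the set where $\Theta_j$ is applied.

First, for every $R>0$ and every $j$,
\begin{align}\label{eq:Nlim}
 \int_{U_j}\sup_{|\xi|\le R}\bigl|\mathcal N(t,\xi)-\omega_1(t)V(t_j,\xi)\bigr|\,dt\to0\qquad\text{as }\Lambda\to\infty.
\end{align}
To see this, substitute $t=t_j+\tau/\Lambda$. For $\Lambda\ge R$ we have $|y|\le R$ and $|z-\Lambda s|\le1$. The new integrand is then bounded by a constant times $(1+\tau^2)^{-3}$. For fixed $\tau$, we have $z-\Lambda s\to0$ and $V(t,y)\to V(t_j,\xi)$, uniformly for $|\xi|\le R$. For even $j$ the latter holds because $\Lambda\rho(t)=\mathcal O(\tau^2/\Lambda)$, so that $y\to\xi$. For odd $j$ it holds because $V(t_j,\cdot)=0$. Dominated convergence gives \eqref{eq:Nlim}.

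Suppose that $\Theta_j$ is of type (E1). Then $b(t_j)=0$, so the first two terms of \eqref{eq:xi} have integrals tending to $0$, uniformly for bounded $\xi$. By \eqref{eq:Nlim}, Lemma \ref{lem:pulse}(b) applies with the weight $\omega_1/c_1$ and the field $\xi V_j(\xi)$. If $j$ is odd, the same lemma applies with the weight $\omega_2/c_2$ and the constant field $b_j$.

It remains to treat $j=j_*$, where orbits may pass through $\xi=\infty$. Split $U_{j_*}$ into the window $|t-t_{j_*}|\le\Lambda^{-1/3}$ and two outer intervals. On the outer intervals $\omega_2$ and $\omega_3$ tend to $0$ uniformly, and $V(t_{j_*},\cdot)=0$ in \eqref{eq:Nlim}. Lemma \ref{lem:pulse}(b), with the zero field, shows that passage through each outer interval tends to the identity, locally uniformly on $\R$.

In the window we need an estimate for all $\xi$. We have $1+|y|\le2\Lambda^2(1+|z|)$ and
\[
 |V(t,y)|\le C_0\,|t-t_{j_*}|^{34}(1+|y|)^5,
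\]
with $C_0$ independent of $\Lambda$. Hence
\[
 |\mathcal N(t,\xi)|=\mathcal O\bigl(\Lambda^{11}|t-t_{j_*}|^{34}\bigr)=\mathcal O(\Lambda^{-1/3})
\]
uniformly in $\xi\in\R$. In the angular coordinate $2\arctan\xi$, the fields $\partial_\xi$, $\xi\partial_\xi$ and $\xi^2\partial_\xi$ are bounded. So Lemma \ref{lem:pulse}(a) applies, with the weight $\omega_3/c_2$ and the field $\beta\xi^2$. Passage through the window thus converges to $\mu$ on the whole circle. This proves the claim.

For large $\Lambda$, Theorem \ref{thm:osc} now shows that the monodromy of \eqref{eq:xi} is $K$-oscillating. So is the monodromy of \eqref{eq:z}, which is conjugate to it. Lemma \ref{lem:hyp} with $w\equiv1$ completes the proof of Theorem \ref{thm:scalar}.

\section{Proofs of Theorems \ref{thm:reg} and \ref{thm:surf}}\label{sec:rest}

\subsection{Regularized systems}
Let $\chi_c$ be the indicator function of $\{\cos14t>c\}$, and let $l_c$ be its integral over one of the intervals $U_j$ of Section \ref{sec:main}. The weights $w=\chi_c/l_c$ satisfy \eqref{eq:conc} as $c\to1$. Fix $c$ so close to $1$ that the monodromy of \eqref{eq:pulsed} is $K$-oscillating. Choose $\gamma$ by Lemma \ref{lem:hyp}, and put $P=(P_0+\gamma)/l_c$. The PWS system in Theorem \ref{thm:reg} is
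\[
 \frac{d\theta}{dt}=\chi_c(t)P(t,\theta),
\]
and it has $K$ hyperbolic limit cycles. They are crossing cycles, since $\dot t=1$ on both sides of the switching curve.

The regularized system is $d\theta/dt=\phi(h(t)/\epsilon)P(t,\theta)$. For any $\phi$, dominated convergence gives $\phi(h/\epsilon)\to\chi_c$ in $L^1$ as $\epsilon\to0$. Gronwall's inequality, applied to the equation and to its variational equation, shows that the monodromy converges in $C^1$. The hyperbolic cycles persist, which proves Theorem \ref{thm:reg}.

\subsection{Other surfaces}
Let $\mathcal V$ be the space of trigonometric polynomial vector fields of degree at most $14$. For the torus, Theorem \ref{thm:surf} follows from Theorem \ref{thm:main}. The remaining surfaces are the orientable surfaces of genus $g\ge2$, and the connected sums of the torus with $k\ge1$ projective planes. We use the rectangle $\mathcal R$ of Remark \ref{rem:avoid}.

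In the orientable case, choose a trigonometric polynomial $Y$ that has $0$ as a regular value and for which $\{Y\le0\}$ consists of $g-1$ disjoint closed discs in $\mathcal R$. It is obtained by $C^1$ approximation of a smooth function with these properties. The algebraic surface
\[
 \{(t,\theta,\zeta)\in\T^2\times\R:\ \zeta^2=Y(t,\theta)\}
\]
is the double of a torus with $g-1$ holes, so it is orientable of genus $g$. For $X\in\mathcal V$, the polynomial field
\[
 \widetilde X=2\zeta X+(XY)\,\partial_\zeta
\]
annihilates $\zeta^2-Y$ and is therefore tangent to the surface. On $\zeta>0$ it projects to a positive multiple of $X$. Hence every hyperbolic limit cycle of $X$ that avoids $\mathcal R$ lifts to one of $\widetilde X$.

In the non-orientable case, blow up $\T^2$ at $k$ distinct points $(t_i,\theta_i)\in\mathcal R$, and put
\[
 Y=\prod_{i=1}^k\bigl(2-\cos(t-t_i)-\cos(\theta-\theta_i)\bigr).
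\]
For $X\in\mathcal V$, the product of $Y$ and $X$ vanishes at these points, so it lifts to a regular vector field $\widetilde X$ on the blow-up. Elsewhere $Y>0$. Again the limit cycles that avoid $\mathcal R$ are preserved.

In both cases the map $X\mapsto\widetilde X$ is linear, and its image is the required space. This proves Theorem \ref{thm:surf}.

\section{An example}\label{sec:ex}
We illustrate Sections \ref{sec:model} and \ref{sec:disp} for $K=2$. Then $N=3$, $F_N=8$ and $q=21$. By \eqref{eq:index}, the indices of the tiles, from left to right, are
\[
 13,\ 5,\ 18,\ \mathbf{10},\ 2,\ 15,\ 7,\ 20,\ 12,\ 4,\ 17,\ 9,\ 1,\ 14,\ \mathbf{6},\ 19,\ 11,\ 3,\ 16,\ 8,\ 0.
\]
The first seven tiles form $A$, the eighth is $C=I_{20}$, and the last thirteen form $B$.

By \eqref{eq:mpm}, $m_+=10$ and $m_-=6$. The records of $m_+$ are $10,2,1,0$, with drops $8,1,1$. The records of $m_-$ are $6,3,0$, with drops $3,3$. Hence
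\[
 \Delta(s)=\min\{s,8\}-2\min\{s,3\}+2\min\{s,1\},
\]
and
\[
 \Delta(1)=1,\qquad \Delta(3)=-1,\qquad \Delta(8)=4.
\]
So $M$ has one zero between $\lambda^8$ and $\lambda^3$, and another between $\lambda^3$ and $\lambda$. They give two periodic orbits of period $21$.

In general the test points range from $\lambda$ down to $\lambda^{F_N}$. The cycles are thus extremely close to each other, and one should not expect to see many of them in a direct simulation.

\appendix
\section{Power maps and corners as limits of flows}\label{app:power}
Let $\Phi^\tau$ denote the flow of a vector field $v$.

\begin{proposition}\label{prop:power}
Let $\Gamma$ be a power map or a corner.
\begin{itemize}
\item[(a)] There are a trigonometric polynomial field $v$ of degree at most $2$ and numbers $r_\tau>0$ such that $r_\tau\Phi^{2\tau}(e^{-\tau}x)\to\Gamma(x)$ as $\tau\to\infty$, uniformly on the circle.
\item[(b)] $\Gamma$ is a locally uniform limit on $\R$ of compositions of four maps of type \textnormal{(E1)}.
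\end{itemize}
\end{proposition}
\begin{proof}
We use a reference field $v_0$, with flow $\Phi_0^\tau$, on an interval $X$. In case (a), let $X=\R$ and $v_0=x$. In case (b), let $X=\,]-1,1[$ and $v_0=x(1-x^2)$. Choose $v$ from the following table:
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
 &\text{power map}&\text{corner}\\ \hline
 \text{(a)}&\dfrac{x(1+\alpha x^2)}{1+x^2}&\dfrac{x(1+bx+x^2)}{1+x^2},\quad |b|<2\\
 \text{(b)}&v_0\cdot\bigl(1+(\alpha-1)x^2\bigr)&v_0\cdot(1+bv_0),\quad |b|<\dfrac{3\sqrt3}2
\end{array}
\]
The fields in the first row have the form \eqref{eq:chart} with $d=2$. Those in the second row are polynomials of degree at most $6$ that vanish at $0$. In every case the flow preserves $X$, the only zero of $v$ in $X$ is $0$, and $v'(0)=1$.

Let $\mathcal T$ and $\mathcal T_0$ be the primitives of $1/v$ and $1/v_0$ on $X\setminus\{0\}$ that equal $\log|x|+o(1)$ as $x\to0$. Both tend to $+\infty$ at the two ends of $X$. At the right and left ends there are constants $k_+$ and $k_-$ such that
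\begin{align}\label{eq:ends}
 \mathcal T=\alpha^{-1}\mathcal T_0+k_\pm+o(1),
\end{align}
where $\alpha=1$ for a corner.

For a power map, \eqref{eq:ends} holds because $1/v-1/(\alpha v_0)$ is integrable at the ends, and $k_+=k_-$ because $v$ is odd. For a corner,
\[
 \frac1v-\frac1{v_0}=-\frac b{D},\qquad\text{with}\quad D=1+bx+x^2\ \text{ in (a)},\qquad D=1+bv_0\ \text{ in (b)}.
\]
So \eqref{eq:ends} holds with $k_--k_+=b\int_Xdx/D$. This quantity is continuous in $b$. At the endpoints of the allowed range of $b$, the function $D$ acquires a double zero in $X$, and the quantity tends to $\pm\infty$. We can therefore choose $b$ so that $e^{k_--k_+}$ is the prescribed number $\kappa$.

Now consider
\[
 \Psi_\tau(x)=e^{\alpha(\tau+k_-)}\,\Phi_0^{-2\alpha\tau}\bigl(\Phi^{2\tau}(e^{-\tau}x)\bigr).
\]
Fix $x\ne0$, and use the subscript $\pm$ according to the sign of $x$. At the point $\Phi^{2\tau}(e^{-\tau}x)$ we have $\mathcal T=\tau+\log|x|+o(1)$. This point therefore tends to an end of $X$, and by \eqref{eq:ends} it satisfies
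\[
 \mathcal T_0=\alpha(\tau+\log|x|-k_\pm)+o(1).
\]
The map $\Phi_0^{-2\alpha\tau}$ lowers $\mathcal T_0$ by $2\alpha\tau$. It brings the point close to $0$, where $\mathcal T_0$ is the logarithm of the distance to $0$, up to $o(1)$. Hence
\[
 |\Psi_\tau(x)|\to e^{\alpha(k_--k_\pm)}|x|^\alpha,
\]
and $\Psi_\tau(x)$ has the sign of $x$. Thus $\Psi_\tau\to\Gamma$ pointwise. The maps are increasing and the limit is a homeomorphism of $\R$. So the convergence is locally uniform on $\R$, and in case (a) it is uniform on the circle.

In case (a), $\Phi_0^{-2\alpha\tau}$ is a scaling, which we absorb into $r_\tau$. In case (b), $\Psi_\tau$ is a composition of four maps of type (E1), and it is defined on any given compact set when $\tau$ is large.
\end{proof}

\section{Concentrated pulses}\label{app:pulse}
\begin{lemma}\label{lem:pulse}
Let $v$ be a smooth vector field, with flow $\Phi^\tau$. On compact time intervals $U^n$, consider the equations
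\[
 \frac{d\xi}{dt}=w_n(t)v(\xi)+e_n(t,\xi),\qquad w_n\ge0,\qquad \int_{U^n}w_n\,dt\to1,
\]
where the right-hand sides are piecewise continuous in $t$ and smooth in $\xi$. Let $\xi_n\to\xi_0$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] The phase space is the circle, and $\int_{U^n}\sup_\xi|e_n|\,dt\to0$, with $|e_n|$ measured in the angular coordinate.
\item[(b)] The phase space is $\R$, the orbit $\Phi^\tau(\xi_0)$ exists for $0\le\tau\le1$, and $\int_{U^n}\sup_{|\xi|\le R}|e_n|\,dt\to0$ for every $R>0$.
\end{itemize}
Then, for large $n$, the solution that starts at $\xi_n$ is defined on all of $U^n$, and its final value tends to $\Phi^1(\xi_0)$. In particular, the flow maps converge to $\Phi^1$ uniformly on compact sets of such points $\xi_0$.
\end{lemma}
\begin{proof}
Let $\tau_n(t)$ be the integral of $w_n$ from the left endpoint of $U^n$ to $t$. Then $\Phi^{\tau_n(t)}(\xi_0)$ solves the equation with $e_n=0$. For large $n$, this solution stays in a fixed compact part of the interior of a compact set $\mathcal K$. In case (a) we take $\mathcal K$ to be the circle. Let $C_1$ be a Lipschitz constant of $v$ on $\mathcal K$. As long as the perturbed solution stays in $\mathcal K$, Gronwall's inequality bounds the distance between the two solutions by
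\[
 \exp\Bigl(C_1\int_{U^n}w_n\,dt\Bigr)\Bigl(|\xi_n-\xi_0|+\int_{U^n}\sup_{\mathcal K}|e_n|\,dt\Bigr).
\]
This tends to $0$. Hence the perturbed solution never leaves $\mathcal K$, and the lemma follows.
\end{proof}

\end{document}
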